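\documentclass{amsart}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\nn}{\mathbf n}
\newcommand{\LL}{\mathcal L}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Uniqueness of Conical Self-shrinkers]{A Short Proof of the Uniqueness of Self-shrinkers with Asymptotically Conical Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of L.~Wang states that a properly embedded self-shrinking end in $\R^{n+1}$ which is asymptotic to a regular cone is determined by that cone. We give a short proof. We restrict the signed distance from one end to the other end, multiply it by an explicit bounded weight, and apply the divergence theorem to one vector field. No rate of decay at infinity has to be established.
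\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $\Sigma\subset\R^{n+1}$ with unit normal $\nn$ and mean curvature $H=\Div\nn$ is called a self-shrinker when its position vector $x$ obeys
\begin{equation}
\label{ShrinkerEqn}
H=\frac12\la x,\nn\ra .
\end{equation}
Such hypersurfaces move by dilations under the mean curvature flow, and they appear as blow-up limits at its singularities; see \cite{H}.

We write $B_R$ for the open ball of radius $R$ about the origin and $S_R$ for its boundary. A regular cone is a set $C=\{l\omega: l\ge0,\ \omega\in\Gamma\}$, where $\Gamma$ is a smooth, closed, connected, embedded hypersurface of $S_1$. A hypersurface $\Sigma$ is asymptotic to $C$ if $\lambda\Sigma$ converges to $C$ locally smoothly away from the origin as $\lambda\to0+$.\footnote{As in \cite{W}, this means that on each compact annulus about the origin the convergence holds in the Hausdorff sense, and that near each point of $C\setminus\{0\}$ the hypersurface $\lambda\Sigma$ is a graph which converges in every $C^k$ to the graph describing $C$.} The purpose of this paper is to give a simple proof of the following result.

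\begin{thm}[Wang \cite{W}]
\label{MainThm}
Fix $R_0>0$ and a regular cone $C\subset\R^{n+1}$. Let $\Sigma$ and $\tilde\Sigma$ be smooth connected self-shrinkers, properly embedded in $\R^{n+1}\setminus B_{R_0}$ with boundary in $S_{R_0}$.\footnote{We use the usual meaning of a proper embedding into a manifold with boundary: $\Sigma$ is a closed subset and $\Sigma\cap S_{R_0}=\partial\Sigma$. The second condition enters only in the last paragraph of the proof.} If both are asymptotic to $C$, then $\Sigma=\tilde\Sigma$.
\end{thm}

Nothing is assumed about the position of the two boundaries in $S_{R_0}$, so the theorem is a statement of unique continuation from infinity. Among its consequences in \cite{W} is that a rotationally symmetric regular cone other than a hyperplane is not the asymptotic cone of an end of any complete properly embedded self-shrinker.

We know of two earlier proofs. Wang \cite{W} writes one end as a graph over the other and passes to the associated flows. She then follows the backward uniqueness method of Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS}: one parabolic Carleman inequality gives Gaussian decay of the graph function, and a second one shows that it vanishes. This scheme was carried over to other curvature flows by Guo \cite{G}, and recently to cylindrical cones by Y.~Liu \cite{LY}. Bernstein \cite{B} found an elliptic proof, which Khan \cite{Kh} extended to higher codimension. It compares two weighted frequency functions, proves that they tend to zero, and improves this to a sharp rate by iteration. Bernstein thereby obtains precise asymptotics for almost eigenfunctions of the drift Laplacian, which we do not recover.

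Our proof runs as follows. Let $r=\abs x$, let $X$ be the part of $x$ tangent to $\Sigma$, and let $d$ be the signed distance to $\tilde\Sigma$. In Section \ref{AuxSec} we check that the function $f=d/r$ on $\Sigma$ tends to zero at infinity and satisfies
\[
\abs{\Delta f-\tfrac12Xf}\le K\left(r^{-1}\abs{\nabla f}+r^{-2}\abs f\right).
\]
In Section \ref{ProofSec} we multiply $f$ by a radial weight depending on a parameter $\tau\ge1$, and form from the product a vector field whose divergence is nonnegative outside a ball independent of $\tau$. Its flux through $\Sigma\cap S_R$ tends to zero as $R\to\infty$, and is therefore nonpositive. This says that
\begin{equation}
\label{GoalEqn}
\frac{\tau}{(1+R)^3}\int_{\Sigma\cap S_R}\abs X^3f^2\le\int_{\Sigma\cap S_R}\abs X\abs{\nabla f}^2
\qquad\text{for every }\tau\ge1,
\end{equation}
and so $f$ vanishes on $\Sigma\cap S_R$. The argument needs no flow, frequency function, cutoff function or decay estimate, and it uses the convergence to $C$ only in $C^2$. Apart from calculus, it relies only on the analyticity of solutions of analytic elliptic equations, which carries the equality from the ends inward.

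Several of the ingredients are classical. The identity in Lemma \ref{RellichLem} is of Rellich type, and a version of it also appears in \cite{B}. Conjugating by a weight with a large parameter is Carleman's idea. The use of a monotone surface energy of the weighted solution comes from Kato's treatment \cite{Ka} of the reduced wave equation; see \cite{LW} for Kato's method on manifolds. The elliptic point of view, and the fact that Lemma \ref{GeomLem} contains all that is needed about the geometry of the end, are taken from \cite{B}. Computing with the distance function is a standard device; see \cite[Section 14.6]{GT} and \cite{AS}. What we believe to be new is the weight defined by \eqref{WeightEqn} and the resulting monotonicity. For each $\tau$ this weight is \emph{bounded}, which is why no preliminary decay of $f$ is required.

\section{Notation and Auxiliary Lemmas}
\label{AuxSec}

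From now on $C$, $\Sigma$ and $\tilde\Sigma$ are as in Theorem \ref{MainThm}. The symbols $\nabla$, $\Div$ and $\Delta$ refer to the induced metric of $\Sigma$, while $D$ and $D^2$ are the gradient and Hessian of $\R^{n+1}$. The second fundamental form is $A(\xi,\eta)=\la D_\xi\nn,\eta\ra$, so that $H=\tr A$. A tilde marks the corresponding objects on $\tilde\Sigma$. We put
\[
r=\abs x,\qquad X=x-\la x,\nn\ra\nn=r\nabla r,\qquad \LL=\Delta-\tfrac12X,\qquad \Gamma_R=\Sigma\cap S_R,
\]
where a vector field acts on functions by $Xu=\la X,\nabla u\ra$. In this notation $\abs X\le r$.

All estimates are asserted for $r$ larger than some threshold. The thresholds, the constants $K$ (which may change from line to line) and the constants implicit in $O(\cdot)$ depend only on $C$, $\Sigma$ and $\tilde\Sigma$. In particular, they do not depend on the parameter $\tau$ of Section \ref{ProofSec}.

The first lemma records that $\Sigma$ is close to a cone.

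\begin{lem}
\label{GeomLem}
For large $r$ we have $\abs A\le K/r$ on $\Sigma$ and $|\tilde A|\le K/r$ on $\tilde\Sigma$. Moreover, on $\Sigma$,
\begin{equation}
\label{GeomEqn}
\abs X^2=r^2+O(r^{-2}),\qquad \nabla X=\mathrm{Id}+O(r^{-2}).
\end{equation}
For large $R$, the set $\Gamma_R$ is a closed hypersurface of $\Sigma$ of area at most $KR^{n-1}$.
\end{lem}

\begin{proof}
Near $S_1$, the hypersurfaces $R^{-1}\Sigma$ and $R^{-1}\tilde\Sigma$ converge to $C$ in $C^2$ as $R\to\infty$, and $C$ meets $S_1$ transversally. Scaling back gives the curvature bounds and the statement on $\Gamma_R$. By \eqref{ShrinkerEqn}, $X=x-2H\nn$. Hence $\abs X^2=r^2-4H^2$ and $\la\nabla_\xi X,\eta\ra=\la\xi,\eta\ra-2HA(\xi,\eta)$, which gives \eqref{GeomEqn}.
\end{proof}

Next we express the self-shrinker equation of $\tilde\Sigma$ through its distance function. A closed hypersurface of the sphere is two-sided, so $C\setminus\{0\}$ has a unit normal field. Outside a large ball we orient $\tilde\Sigma$ by the nearby unit normal $\tilde\nn$.

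\begin{lem}
\label{DistLem}
There is $\varepsilon>0$ such that, on the set of $x\in\R^{n+1}$ with $r$ large and $\dist(x,\tilde\Sigma)<\varepsilon r$, the signed distance $d$ to $\tilde\Sigma$ is smooth and satisfies
\begin{gather}
\label{DistEqn1}
\abs{Dd}=1,\qquad D^2d(Dd,\cdot)=0,\qquad\abs{D^2d}\le K/r,\\
\label{DistEqn2}
\abs{\tr D^2d-\tfrac12\la x,Dd\ra+\tfrac12d}\le Kr^{-2}\abs d .
\end{gather}
\end{lem}

\begin{proof}
By the $C^2$ convergence to $C$, there is $\delta>0$ with the following property. If $y\in\tilde\Sigma$ and $\abs y$ is large, then the part of $\tilde\Sigma$ within distance $\delta\abs y$ of $y$ lies in a single graph over $T_y\tilde\Sigma$ with Hessian bounded by $K/\abs y$. Hence, for a fixed small $c\in(0,1)$, the two open balls of radius $c\abs y$ tangent to $\tilde\Sigma$ at $y$ miss $\tilde\Sigma$. In particular, the principal curvatures $\kappa_i$ at $y$ satisfy $\abs{\kappa_i}\le1/(c\abs y)$.

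Take $\varepsilon=c/4$. Let $x$ be as in the statement and let $y$ be a nearest point of $\tilde\Sigma$. Then $\abs y\ge r/2$ and $x=y+d\,\tilde\nn(y)$ with $\abs d\le c\abs y/2$. The tangent balls show that $y$ is unique and that $\abs{d\kappa_i}\le1/2$. By the inverse function theorem, $y$ and $d$ are smooth functions of $x$, and $Dd(x)=\tilde\nn(y)$. Differentiating this relation, we find that $D^2d(x)$ annihilates $\tilde\nn(y)$ and has the eigenvalues $\kappa_i/(1+d\kappa_i)$ on its orthogonal complement. This proves \eqref{DistEqn1}, and it also gives
\[
\tr D^2d=\tilde H(y)+O(r^{-2}\abs d).
\]
Finally, \eqref{ShrinkerEqn} on $\tilde\Sigma$ gives $\la x,Dd\ra=\la y,\tilde\nn(y)\ra+d=2\tilde H(y)+d$, and \eqref{DistEqn2} follows.
\end{proof}

We now restrict $d$ to $\Sigma$.

\begin{lem}
\label{DiffLem}
The function $f=d/r$ is defined and smooth on $\Sigma$ outside a large ball. It tends to zero uniformly as $r\to\infty$, and for large $r$,
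\begin{equation}
\label{DiffEqn}
\abs{\nabla f}\le 2/r,\qquad \abs{\LL f}\le K\left(r^{-1}\abs{\nabla f}+r^{-2}\abs f\right).
\end{equation}
\end{lem}

\begin{proof}
Since both ends are asymptotic to $C$, we have $\dist(x,\tilde\Sigma)=o(r)$ for $x\in\Sigma$. So Lemma \ref{DistLem} applies at the distant points of $\Sigma$, and $f\to0$. Put $v=d|_\Sigma=rf$. Then
\[
\abs{\nabla v}^2=1-\la\nn,Dd\ra^2\le1,
\]
and therefore $r\abs{\nabla f}\le\abs{\nabla v}+\abs f\le2$. The formula for the Laplacian of a restriction and the relation $X=x-2H\nn$ give
\begin{align*}
\Delta v&=\tr D^2d-D^2d(\nn,\nn)-H\la\nn,Dd\ra,\\
Xv&=\la x,Dd\ra-2H\la\nn,Dd\ra .
\end{align*}
The terms containing $H$ cancel in $\LL v$. The component of $\nn$ orthogonal to $Dd$ has length $\abs{\nabla v}$, so \eqref{DistEqn1} yields $\abs{D^2d(\nn,\nn)}\le Kr^{-1}\abs{\nabla v}^2\le Kr^{-1}\abs{\nabla v}$. Together with \eqref{DistEqn2}, this gives
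\[
\abs{\LL v+\tfrac12v}\le K\left(r^{-1}\abs{\nabla v}+r^{-2}\abs v\right)\le K\left(\abs{\nabla f}+r^{-1}\abs f\right).
\]
On the other hand, the product rule gives
\[
\frac1r\left(\LL v+\frac12v\right)=\LL f+\frac2{r^2}Xf+\left(\frac{\Delta r}{r}+\frac{r^2-\abs X^2}{2r^2}\right)f .
\]
By \eqref{GeomEqn} and $\Delta r=\Div(X/r)$, the coefficient of $f$ here is $O(r^{-2})$. This proves \eqref{DiffEqn}.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}
\label{ProofSec}

We start from a Rellich type identity.

\begin{lem}
\label{RellichLem}
Let $u$ and $q$ be smooth functions and $Y$ a smooth vector field on an open subset of $\Sigma$. Then the vector field
\begin{equation}
\label{FieldEqn}
W=2(Yu)\nabla u-\abs{\nabla u}^2Y+qu^2Y
\end{equation}
satisfies
\begin{equation}
\label{RellichEqn}
\Div W=2(Yu)(\Delta u+qu)+2\la\nabla_{\nabla u}Y,\nabla u\ra-\abs{\nabla u}^2\Div Y+u^2\Div(qY).
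\end{equation}
\end{lem}

\begin{proof}
Apply the product rule. The first two terms of $W$ contribute $2\nabla^2u(Y,\nabla u)$ with opposite signs, and what remains is \eqref{RellichEqn}.
\end{proof}

Next we choose the weight. Given $\tau\ge1$, let $p=p(r)$ be the positive root of
\begin{equation}
\label{WeightEqn}
p^2+\frac p2=\frac{\tau}{(1+r)^3}.
\end{equation}
Differentiation gives $(2p+\frac12)p'=-3p\,(p+\frac12)/(1+r)$. Thus
\begin{equation}
\label{WeightEqn1}
0<p\le2\tau r^{-3},\qquad r\abs{p'}\le3p .
\end{equation}
With $f$ as in Lemma \ref{DiffLem}, define
\[
\phi(r)=-\int_r^\infty s\,p(s)\,ds,\qquad u=e^{\phi}f,\qquad q=\left(p^2+\frac p2\right)\abs X^2=\frac{\tau\abs X^2}{(1+r)^3}.
\]
The integral converges by \eqref{WeightEqn1}, so $0<e^\phi\le1$ and $\nabla\phi=pX$. This is where the drift is decisive. It produces the term $p/2$ in \eqref{WeightEqn}, without which $p$ would be of order $r^{-3/2}$ and the integral would diverge.

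\begin{lem}
\label{ConjLem}
For large $r$ and all $\tau\ge1$,
\begin{equation}
\label{ConjEqn}
2(Xu)(\Delta u+qu)\ge\tfrac12(Xu)^2-Kr^{-2}\left(\abs{\nabla u}^2+qu^2\right).
\end{equation}
\end{lem}

\begin{proof}
From $e^\phi\nabla f=\nabla u-puX$ we obtain
\begin{align*}
e^\phi\Delta f&=\Delta u-2p\,Xu+p^2\abs X^2u-u\Div(pX),\\
e^\phi Xf&=Xu-p\abs X^2u .
\end{align*}
Writing $b=2p+\frac12$, we conclude that
\[
\Delta u+qu=b\,Xu+E,\qquad\text{where}\quad E=e^\phi\LL f+u\Div(pX).
\]
By \eqref{GeomEqn} and \eqref{WeightEqn1}, $\abs{\Div(pX)}\le Kp$. Also $e^\phi\abs{\nabla f}\le\abs{\nabla u}+pr\abs u$. So \eqref{DiffEqn} gives
\[
\abs E\le K\left(r^{-1}\abs{\nabla u}+(p+r^{-2})\abs u\right).
\]
For large $r$ we have $q\ge\frac12p\abs X^2\ge\frac14pr^2$ and, because $\tau\ge1$, also $q\ge r^{-2}$. Since $b\ge\frac12$ and $b\ge p$, it follows that
\[
\frac{E^2}{b}\le K\left(r^{-2}\abs{\nabla u}^2+(p+r^{-4})u^2\right)\le Kr^{-2}\left(\abs{\nabla u}^2+qu^2\right).
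\]
Now \eqref{ConjEqn} follows from $2(Xu)(b\,Xu+E)\ge b(Xu)^2-E^2/b$.
\end{proof}

The two lemmas combine to give the monotonicity on which the proof rests.

\begin{prop}
\label{MonoProp}
Let $W$ be the vector field \eqref{FieldEqn}, with $u$ and $q$ as above and $Y=r^{1-n}X$. There is $R_1>R_0$, independent of $\tau$, such that $\Div W\ge0$ on $\Sigma\setminus B_{R_1}$ for every $\tau\ge1$.
\end{prop}

\begin{proof}
For a tangent vector $\xi$ we have
\[
r^{n-1}\nabla_\xi Y=\nabla_\xi X-(n-1)r^{-2}\la X,\xi\ra X.
\]
Hence, by \eqref{GeomEqn},
\begin{align*}
r^{n-1}\la\nabla_{\nabla u}Y,\nabla u\ra&=\left(1+O(r^{-2})\right)\abs{\nabla u}^2-(n-1)r^{-2}(Xu)^2,\\
r^{n-1}\Div Y&=1+O(r^{-2}).
\end{align*}
The logarithmic derivative of $q$ does not involve $\tau$. Using $Xr=\abs X^2/r$ and \eqref{GeomEqn} again,
\[
\frac{Xq}{q}=\frac{2\la\nabla_XX,X\ra}{\abs X^2}-\frac{3\abs X^2}{r(1+r)}=2-\frac{3r}{1+r}+O(r^{-2}).
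\]
Therefore
\[
r^{n-1}\Div(qY)=q\,r^{n-1}\Div Y+Xq=\left(\frac3{1+r}+O(r^{-2})\right)q .
\]
Inserting these formulas and \eqref{ConjEqn} into \eqref{RellichEqn}, we arrive at
\[
r^{n-1}\Div W\ge\left(\frac12-\frac{2(n-1)}{r^2}\right)(Xu)^2+\left(1-\frac K{r^2}\right)\abs{\nabla u}^2+\left(\frac3{1+r}-\frac K{r^2}\right)qu^2 .
\]
Since $K$ is independent of $\tau$, all three coefficients are positive beyond a radius that is independent of $\tau$.
\end{proof}

It remains to compute the flux of $W$.

\begin{proof}[Proof of Theorem \ref{MainThm}]
We take $R_1$ so large that all the preceding estimates hold, and $X\ne0$, for $r\ge R_1$. For $R\ge R_1$, the outward unit conormal of $\Sigma\cap\bar B_R$ along $\Gamma_R$ is $\nu=X/\abs X$. Let $\nabla'$ denote the gradient along $\Gamma_R$, so that $\abs{\nabla u}^2=(\partial_\nu u)^2+\abs{\nabla'u}^2$. The flux of $W$ through $\Gamma_R$ is
\begin{equation}
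\label{FluxEqn}
\Phi(R)=\int_{\Gamma_R}\la W,\nu\ra=R^{1-n}\int_{\Gamma_R}\abs X\left((\partial_\nu u)^2-\abs{\nabla'u}^2+qu^2\right).
\end{equation}
Because $\Sigma$ is properly embedded, its part between two spheres is compact. So Proposition \ref{MonoProp} and the divergence theorem show that $\Phi$ is nondecreasing on $[R_1,\infty)$.

Fix $\tau$. We have $\abs u\le\abs f$ and $q\le\tau/r$, while \eqref{DiffEqn} and \eqref{WeightEqn1} give
\[
\abs{\nabla u}\le\abs{\nabla f}+pr\abs f\le 2r^{-1}+2\tau r^{-2}\abs f .
\]
As $\Gamma_R$ has area at most $KR^{n-1}$ and $f\to0$, it follows that
\[
\abs{\Phi(R)}\le K\sup_{\Gamma_R}\left(R\abs{\nabla u}^2+\tau f^2\right)\longrightarrow0\qquad\text{as }R\to\infty .
\]
Hence $\Phi(R)\le0$ for all $R\ge R_1$. In \eqref{FluxEqn} we drop the term $(\partial_\nu u)^2$ and cancel the factor $e^{2\phi}$, which is constant on $\Gamma_R$. This leaves
\[
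\frac{\tau}{(1+R)^3}\int_{\Gamma_R}\abs X^3f^2\le\int_{\Gamma_R}\abs X\abs{\nabla'f}^2,
\]
which implies \eqref{GoalEqn}. Neither integral depends on $\tau$, and neither does $R_1$. Letting $\tau\to\infty$, we find that $f=0$ on $\Gamma_R$ for every $R\ge R_1$. In other words,
\begin{equation}
\label{EndEqn}
\Sigma\setminus B_{R_1}\subset\tilde\Sigma .
\end{equation}

To continue inward, note that if a self-shrinker is written locally as the graph of a function $h(z)$ over a hyperplane through the origin, then
\[
\sum_{i,j=1}^n\left(\delta_{ij}-\frac{\partial_ih\,\partial_jh}{1+\abs{Dh}^2}\right)\partial_i\partial_jh=\frac12\left(\la z,Dh\ra-h\right).
\]
A smooth solution of a second order elliptic equation $F(z,h,Dh,D^2h)=0$ with $F$ real analytic is itself real analytic \cite{M}. Thus $h$ is real analytic.

The interiors $M=\Sigma\setminus S_{R_0}$ and $\tilde M=\tilde\Sigma\setminus S_{R_0}$ are connected, and they are closed in $\R^{n+1}\setminus\bar B_{R_0}$. Let $U$ be the interior of $M\cap\tilde M$ relative to $M$. It is nonempty by \eqref{EndEqn}. Suppose that $x\in M$ is a limit of points of $U$. Then $x\in\tilde M$, and $T_xM=T_x\tilde M$ by continuity. Near $x$, therefore, $M$ and $\tilde M$ are graphs of two analytic functions over one ball. These functions agree on a nonempty open set, hence on the whole ball, and so $x\in U$. Thus $U$ is open and closed in $M$, which gives $M\subset\tilde M$. Exchanging the roles of the two self-shrinkers gives $M=\tilde M$, and taking closures gives $\Sigma=\tilde\Sigma$.
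\end{proof}

\end{document}
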